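\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the\\ quaternionic/hypercomplex-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cort\'es and Hasegawa associate a hypercomplex manifold $M'$ with a
quaternionic manifold $M$ carrying a suitable circle action. We give a short
proof of their theorem, in which integrability on $M'$ follows from a single
change of quaternionic connection on $M$. Neither the integrability of the
Swann bundle nor the hypercomplex quotient theorem is used. The original
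statement can fail if the chosen volume element is not parallel. We determine
exactly when it holds, and our proof covers all these cases.
\end{abstract}

\footnotetext[0]{{\it 2020 Mathematics Subject Classification}.
Primary 53C10. Secondary 53C26, 53C56.}
\footnotetext[0]{{\it Keywords and phrases.} quaternionic connection,
hypercomplex quotient, twist, Q/H-correspondence.}

\section{Introduction}

The QK/HK-correspondence of Haydys \cite{Haydys} turns a quaternionic K\"ahler
manifold with a circle action into a hyper-K\"ahler manifold of the same
dimension. Cort\'es and Hasegawa \cite{CH} extended it to quaternionic
manifolds, where no metric is available. Their {\it Q/H-correspondence} starts
from a circle action and an invariant quaternionic connection $\nabla$ on $M$,
subject to two conditions involving the Ricci tensor. It produces a hypercomplex
manifold $M'$, three closed $2$-forms on $M'$, and a vector field which rotates
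both the complex structures and the forms.

The purpose of this paper is a short proof of this result,
\cite[Theorem 6.4]{CH}; see Theorem \ref{main} below. The original proof has
three stages. First, the almost hypercomplex structure of the Swann bundle
$\hat M$ is shown to be integrable (cf.\ \cite{S,PPS}), by a computation of
Nijenhuis tensors which relies on the integrability of the twistor space. Next,
a map $\mu:\hat M\to\mathbb R^3$ is shown to be a moment map. Finally, Joyce's
quotient theorem \cite{J} is applied. We reduce the second stage to one identity
and dispense with the other two.

The argument runs as follows. The level set $P$ of $\mu$ is a circle bundle over
an open subset of $M$, and the tangent bundle of $M'=P/\mathrm U(1)$ is
represented by a distribution $V$ on $P$. We observe that $V$ is the horizontal
distribution of another quaternionic connection $D$. Two of the three curvature
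forms of $D$ therefore vanish on $P$, which forces the third one to be of type
$(1,1)$ for all three complex structures. The connection which $D$ induces on
$M'$ preserves the almost hypercomplex structure, and its torsion is this
$2$-form times a vector field. Integrability follows at once. Apart from the
Newlander--Nirenberg theorem, we quote only the two standard formulas for
quaternionic connections in Lemma \ref{standard}, which are also the starting
point of \cite{CH}.

The ingredients have a history. The connection $D$ goes back to Joyce's
quaternionic complex manifolds \cite{J}; see also \cite{AMP,Ha}. In the
quaternionic K\"ahler case Hitchin \cite{Hit} wrote it down explicitly, and
Lemma \ref{hermitian} is essentially his. Twisting by a connection of type
$(1,1)$ is due to Joyce \cite{J1} and was developed by Swann \cite{Sw}. Twists
describe the HK/QK-correspondence \cite{MS} and, on the level of manifolds, the
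H/Q-correspondence \cite{CH2}. In \cite[Proposition 6.8]{CH} the manifold $M'$ is
itself identified with a twist, but with respect to the connection induced by
$\nabla$, which does not account for the complex structures. Our contribution is
to see that $D$ does account for them, and that this proves the theorem. The
closest precedent for the moment map computation, besides \cite{CH}, is
\cite[Section 5]{Hit}; see also \cite[Lemma 3.5]{Ha}.

One correction is necessary. The map $\mu$ depends on an invariant volume element
$\nu$. The argument in \cite{CH} treats the fibre coordinate defined by $\nu$ as
constant in horizontal directions (Lemma 5.4 there), and it applies the Ricci
condition to the symmetric and skew-symmetric parts separately (after (5.8)
there). Both steps are valid if $\nabla\nu=0$, and then we obtain the theorem
exactly as stated. In general the hypotheses of \cite{CH} do not imply that $\mu$
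is a moment map, as Section \ref{examples} shows. We give the necessary and
sufficient condition for this, and prove all the remaining assertions whenever it
holds. When it fails there is no hypercomplex quotient by $\mu$, and we assert
nothing. Throughout, \cite{CH} refers to the arXiv version.

\section{Preliminaries}

Let $(M,Q)$ be a quaternionic manifold of dimension $4n$. Thus
$Q\subset\mathrm{End}(TM)$ is spanned at each point by an {\it admissible frame}
$(I_1,I_2,I_3)$, with $I_\alpha^2=-\mathrm{id}$ and $I_1I_2=-I_2I_1=I_3$, and $Q$
is preserved by a torsion-free connection $\nabla$, called a {\it quaternionic
connection}. For $n=1$ we always assume that $Q$ is anti-self-dual. We put
$\mathcal Z=\{I\in Q\mid I^2=-\mathrm{id}\}$ and call a bilinear form
{\it $Q$-hermitian} if it is invariant under every $I\in\mathcal Z$. The
superscripts $s$ and $a$ denote symmetric and skew-symmetric parts, and
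$(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$.

On the $\mathrm{SO}(3)$-bundle $S\to M$ of admissible frames, the $I_\alpha$ are
globally defined endomorphisms of the pull-back of $TM$. We suppress pull-backs
from the notation. For example, if $\xi$ is a $1$-form on $M$, then
$\xi\circ I_\alpha$ is a $1$-form on $S$. The connection forms $\theta_\alpha$ and
the curvature forms $\Omega_\alpha$ of $\nabla$ on $S$ are given by
\begin{equation}\label{structure}
\nabla I_\alpha=2(\theta_\gamma\otimes I_\beta-\theta_\beta\otimes I_\gamma),
\qquad
\Omega_\alpha=d\theta_\alpha+2\,\theta_\beta\wedge\theta_\gamma .
\end{equation}
The $\Omega_\alpha$ are horizontal, so at each frame they are $2$-forms on a
tangent space of $M$. Let $Z_1,Z_2,Z_3$ be the vertical vector fields dual to
$\theta_1,\theta_2,\theta_3$. The flow of $Z_1$ is
\begin{equation}\label{flow}
(I_1,I_2,I_3)\longmapsto
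(I_1,\ I_2\cos2t+I_3\sin2t,\ -I_2\sin2t+I_3\cos2t).
\end{equation}
This is the convention $\varepsilon=1$ of \cite{CH}. To pass to $\varepsilon=-1$,
reverse the signs of the constant $A$ and of the vector field $Z$ below.

We write $Ric(Y,W)=\mathrm{Tr}\,(R^\nabla_{\,\cdot\,,Y}W)$ and, for a bilinear
form $b$,
$\Pi b=\frac14\big(b+\sum_\alpha b(I_\alpha\,\cdot\,,I_\alpha\,\cdot\,)\big)$.
The form $\Pi b$ is $Q$-hermitian.

\begin{lemma}[\cite{AM}]\label{standard}
Let $\nabla$ be a quaternionic connection.
\begin{enumerate}
\item[\rm(1)] For a $1$-form $\xi$ on $M$ put
\[
S^\xi_YW=\xi(Y)W+\xi(W)Y
-\sum_\alpha\big(\xi(I_\alpha Y)I_\alpha W+\xi(I_\alpha W)I_\alpha Y\big).
\]
Then $\nabla+S^\xi$ is a quaternionic connection, with connection forms
$\theta_\alpha-\xi\circ I_\alpha$.
\item[\rm(2)] The curvature forms are
$\Omega_\alpha(Y,W)=B(Y,I_\alpha W)-B(W,I_\alpha Y)$, where
\[
B=\frac{1}{4(n+1)}Ric^a+\frac1{4n}Ric^s-\frac1{2n(n+2)}\Pi Ric^s .
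\]
\end{enumerate}
\end{lemma}

Part (1) holds because $S^\xi$ is symmetric and
$S^\xi_Y+\sum_\alpha\xi(I_\alpha Y)I_\alpha$ commutes with $Q$. For $n=1$ the two
sides of the formula in (2) differ in general by the self-dual Weyl tensor. This
is the only place where anti-self-duality is used.

\begin{lemma}[{cf.\ \cite[Section 3]{Hit}}]\label{hermitian}
If $\Omega_2=\Omega_3=0$ at some frame, then $\Omega_1$ is invariant under
$I_1$, $I_2$ and $I_3$ at that frame.
\end{lemma}

\begin{proof}
By Lemma \ref{standard}(2), $B(I_\delta Y,I_\delta W)=-B(W,Y)$ for $\delta=2,3$.
Hence $B$ is invariant under $I_1=I_2I_3$, and so
$\Omega_1(Y,W)=2B^s(Y,I_1W)$. Now $I_1$ preserves $B^s$, while $I_2$ and $I_3$
reverse the sign of $B^s$ and anticommute with $I_1$.
\end{proof}

\section{The hypercomplex moment map}\label{moment}

Suppose that $\mathrm U(1)$ acts freely on $M$, with generator $X$, and preserves
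$Q$ and $\nabla$. An invariant volume element $\nu$ identifies the Swann bundle,
whose fibres consist of all admissible frames and volume elements, with
$\hat M=S\times\mathbb R^{>0}$. Let $r$ be the coordinate on the second factor
and $\pi:\hat M\to M$ the projection. The natural lift of the action pushes frames
forward and fixes $r$; we denote its generator by $\hat X$. The lifted action is
free, since it covers a free action. It commutes with $\mathrm{SO}(3)$ and
preserves the $I_\alpha$ and the $\theta_\alpha$.

Fix nonzero constants $A$, $c$ and an invariant $1$-form $\lambda$ on $M$, and put
\[
u=Ar^{2/c},\qquad \theta_0=\frac{du}{2u}+\lambda .
\]
We define an invariant almost hypercomplex structure on $\hat M$ by
$\pi_*\circ\hat I_\alpha=I_\alpha\circ\pi_*$ and
\begin{equation}\label{Ihat}
\theta_0\circ\hat I_\alpha=\theta_\alpha,\quad
\theta_\alpha\circ\hat I_\alpha=-\theta_0,\quad
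\theta_\beta\circ\hat I_\alpha=-\theta_\gamma,\quad
\theta_\gamma\circ\hat I_\alpha=\theta_\beta .
\end{equation}
Two choices of $\lambda$ occur in \cite{CH}. Write $\nabla\nu=\tau\otimes\nu$.
The structure defined in Section 3 of that paper, which we call the {\it Swann
structure}, has $\lambda=\pm\tau/c$. The sign depends on whether $r$ scales $\nu$
or its dual, and plays no role here. The computations in Section 5 of that paper
are those for $\lambda=0$. The two choices agree if and only if $\nabla\nu=0$. We
allow any $\lambda$ and any $c$, in particular the value $c=-4(n+1)$ of
\cite[Theorem 6.4]{CH}, since we never need $\hat I_\alpha$ to be integrable.

Set
\[
\hat\theta_\alpha=u\,\theta_\alpha,\qquad f_\alpha=\theta_\alpha(\hat X),\qquad
\mu_\alpha=\hat\theta_\alpha(\hat X)=uf_\alpha .
\]
The invariant map $\mu=(\mu_1,\mu_2,\mu_3)$ is the map $\mu^c$ of \cite{CH}. By
equivariance, $q=\sum f_\alpha I_\alpha$ does not depend on the frame, so it is a
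section of $Q$. Its squared norm $|q|^2=\sum f_\alpha^2$ is the function denoted
by $\langle\theta,\theta\rangle(\hat X,\hat X)$ in \cite{CH}. The two hypotheses
of the correspondence are
\begin{gather}
Ric(IX,IY)=Ric(X,Y)\quad\text{for all }Y\in TM,\ I\in\mathcal Z,\label{R}\\
Ric(X,X)+4(n+2)|q|^2\quad\text{vanishes nowhere.}\label{T}
\end{gather}

Following \cite{J}, we call $\mu$ a {\it hypercomplex moment map} if
$\sigma:=d\mu_\alpha\circ\hat I_\alpha$ is independent of $\alpha$ and
$\sigma(\hat X)$ vanishes nowhere. In that case
$d\mu_\alpha=-\sigma\circ\hat I_\alpha$, so the forms $\sigma,d\mu_1,d\mu_2,d\mu_3$
are linearly independent and span an $\hat I_\alpha$-invariant space. Hence
$P=\mu^{-1}(1,0,0)$ is a submanifold, the distribution
\[
V=TP\cap\mathrm{Ker}\,\sigma
\]
is invariant under the $\hat I_\alpha$ and the action, and
$TP=V\oplus\mathbb R\hat X$. The $\hat I_\alpha|_V$ therefore induce an almost
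hypercomplex structure $(I_1',I_2',I_3')$ on the $4n$-manifold
$M'=P/\mathrm U(1)$. This is the {\it hypercomplex quotient}; its integrability
will be proved in the next section.

\begin{proposition}\label{CR}
Assume {\rm(\ref{R})} and {\rm(\ref{T})}. Put $\kappa=\frac1{4n}+\frac1{4(n+1)}$
and
\[
\Delta_\alpha(Y)=\kappa\big(Ric^a(I_\alpha X,I_\alpha Y)-Ric^a(X,Y)\big)
+2f_\alpha\,\lambda(I_\alpha Y).
\]
Then
\begin{equation}\label{sigma}
d\mu_\alpha\circ\hat I_\alpha
=u\Big(2\sum_{\delta=1}^3f_\delta\theta_\delta+2B^s(X,\,\cdot\,)-\Delta_\alpha\Big),
\end{equation}
and $\mu$ is a hypercomplex moment map if and only if
$\Delta_1=\Delta_2=\Delta_3$ on $S$.
\end{proposition}

\begin{proof}
We have $du=2u(\theta_0-\lambda)$ and, by invariance,
$df_\alpha=-\iota_{\hat X}d\theta_\alpha$. Thus (\ref{structure}) gives
\[
d\mu_\alpha=u\big(2f_\alpha\theta_0+2f_\beta\theta_\gamma-2f_\gamma\theta_\beta
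-\Omega_\alpha(X,\,\cdot\,)-2f_\alpha\lambda\big).
\]
By (\ref{Ihat}), composition with $\hat I_\alpha$ turns the first three terms in
the bracket into $2\sum f_\delta\theta_\delta$. As for the fourth, the form
\[
(Y,W)\longmapsto B(W,Y)+\kappa Ric^a(Y,W)
\]
equals $\frac1{4n}Ric-\frac1{2n(n+2)}\Pi Ric^s$, and so it satisfies (\ref{R}).
Hence
\begin{align*}
-\Omega_\alpha(X,I_\alpha Y)&=B(X,Y)+B(I_\alpha Y,I_\alpha X)\\
&=2B^s(X,Y)-\kappa\big(Ric^a(I_\alpha X,I_\alpha Y)-Ric^a(X,Y)\big).
\end{align*}
This proves (\ref{sigma}), and with it the necessity of the condition.

Conversely, let $\Delta_1=\Delta_2=\Delta_3$. The functions
$\Delta_\alpha(X)=2f_\alpha\lambda(I_\alpha X)$ then equal their mean
$\frac23\lambda(qX)$, which does not depend on the frame. Choosing a frame with
$f_2=0$, we see that they vanish. By (\ref{R}),
$(\Pi Ric^s)(X,X)=Ric(X,X)$, so that $4(n+2)B(X,X)=Ric(X,X)$. Therefore
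\[
\sigma(\hat X)=\frac{u}{2(n+2)}\big(Ric(X,X)+4(n+2)|q|^2\big),
\]
which vanishes nowhere by (\ref{T}).
\end{proof}

\section{The proof of the main result}

\begin{theorem}\label{main}
Let $(M,Q)$ be a quaternionic manifold, anti-self-dual if $n=1$, with a free
$\mathrm U(1)$-action which preserves $Q$ and is generated by $X$. Let $\nabla$ be
a quaternionic connection with $L_X\nabla=0$ satisfying {\rm(\ref{R})} and
{\rm(\ref{T})}, and let $\nu,A,c,\lambda$ be as in Section \ref{moment}. Then
$\hat X$ generates a free $\mathrm U(1)$-action on $\hat M$, and the following hold.
\begin{enumerate}
\item[\rm(1)] The map $\mu$ is a hypercomplex moment map if and only if
$\Delta_1=\Delta_2=\Delta_3$. This is the case for the Swann structure if
$\nabla\nu=0$, and for $\lambda=0$ if $Ric^a$ also satisfies {\rm(\ref{R})}.
\item[\rm(2)] Whenever $\mu$ is a hypercomplex moment map, the quotient
$(M',I_1',I_2',I_3')$ is a hypercomplex manifold. The forms $d\hat\theta_\alpha$
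induce closed $2$-forms $\Theta'_\alpha$ on $M'$, and $Z_1$ induces a vector field
$Z$ on $M'$ such that
\begin{align*}
L_ZI_1'&=0, & L_ZI_2'&=2I_3', & L_ZI_3'&=-2I_2',\\
L_Z\Theta_1'&=0, & L_Z\Theta_2'&=2\Theta_3', & L_Z\Theta_3'&=-2\Theta_2'.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Freeness was noted in Section \ref{moment}. Part (1) follows from Proposition
\ref{CR}. In the two cases named, $\Delta_\alpha=0$; recall that $Ric$ is symmetric
if $\nabla$ preserves a volume element. We prove (2).

\smallskip
{\it Step 1: $V$ is the horizontal distribution of a quaternionic connection.}
The level set $P$ is defined by $I_1=\mathrm{sign}(A)\,q/|q|$ and $|u|=1/|q|$. It
is thus a circle bundle over $M_0=\{q\ne0\}$, whose fibres are the orbits of $Z_1$,
and $\theta_0|_{TP}$ is the pull-back of the invariant $1$-form
\[
\xi=\lambda-\tfrac12\,d\log|q|
\]
on $M_0$. Consider the invariant quaternionic connection $D=\nabla+S^\xi$ on $M_0$,
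with connection forms $\omega_\alpha=\theta_\alpha-\xi\circ I_\alpha$. If $v\in V$,
then $\hat I_\alpha v\in V\subset TP$, and hence
\[
\theta_\alpha(v)=\theta_0(\hat I_\alpha v)=\xi(I_\alpha\pi_*v).
\]
So all three forms $\omega_\alpha$ vanish on $V$. Since $V$ has corank one in $TP$
and $\omega_\alpha(Z_1)=\delta_{\alpha1}$, we conclude that, on $P$,
\begin{equation}\label{reduction}
TP=V\oplus\mathbb RZ_1,\qquad \omega_2=\omega_3=0,\qquad V=\mathrm{Ker}\,\omega_1 .
\end{equation}
In particular $\pi_*$ maps $V$ isomorphically onto $\pi^*TM$, and
$a:=\omega_1(\hat X)$ has no zeros on $P$. By (\ref{structure}) and
(\ref{reduction}), the curvature forms of $D$ at the frames in $P$ are
$(F,0,0)$, where $F=d\omega_1|_{TP}$. Lemma \ref{hermitian}, applied to $D$, shows
that $F$ is invariant under $I_1$, $I_2$ and $I_3$.

\smallskip
{\it Step 2: integrability.}
Identify vector fields on $M'$ with invariant sections $U,W$ of $V$. Since $D$ is
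invariant, the formula
\[
\pi_*(D'_UW)=D_U(\pi_*W)
\]
defines a connection $D'$ on $M'$. By (\ref{structure}) we have $D_UI_\alpha=0$,
because all $\omega_\alpha$ vanish on $V$. Thus $D'I'_\alpha=0$.

The Lie bracket on $M'$ corresponds to the $V$-component of $[U,W]$ in
$V\oplus\mathbb R\hat X$. As $\omega_1([U,W])=-F(U,W)$, this component is
$[U,W]+a^{-1}F(U,W)\hat X$. As $D$ is torsion-free,
$D_U(\pi_*W)-D_W(\pi_*U)=\pi_*[U,W]$. So the torsion $T$ of $D'$ is given by
\[
\pi_*T(U,W)=-a^{-1}F(U,W)\,X .
\]
By Step 1, $T(IU,IW)=T(U,W)$ for $I=I'_1,I'_2,I'_3$, and therefore also
$T(IU,W)=-T(U,IW)$. Since $D'I=0$, the Nijenhuis tensor of $I$ is, up to sign,
\[
T(U,W)-T(IU,IW)+I\big(T(IU,W)+T(U,IW)\big)=0 .
\]
Hence $M'$ is hypercomplex.

\smallskip
{\it Step 3: the vector field and the $2$-forms.}
The field $Z_1$ is tangent to $P$ and commutes with $\hat X$, so it descends to a
vector field $Z$ on $M'$. Its flow covers the identity of $M_0$, preserves the
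horizontal distribution $V$, and rotates the frames as in (\ref{flow}). This gives
the formulas for $L_ZI'_\alpha$. Next, $d\hat\theta_\alpha$ is invariant, and
$\iota_{\hat X}d\hat\theta_\alpha=-d\mu_\alpha$ vanishes on $TP$. So
$d\hat\theta_\alpha|_{TP}$ descends to a closed form $\Theta'_\alpha$. Finally
$Z_1u=0$, and (\ref{structure}) gives $L_{Z_1}\theta_1=0$,
$L_{Z_1}\theta_2=2\theta_3$ and $L_{Z_1}\theta_3=-2\theta_2$. The formulas for
$L_Z\Theta'_\alpha$ follow.
\end{proof}

The companion result \cite[Theorem 6.6]{CH}, read with $\lambda=0$, is an
immediate consequence.

\begin{corollary}
In Theorem \ref{main}, suppose that $Ric$ is $Q$-hermitian and take $\lambda=0$.
Then the conclusions of {\rm(2)} hold for every $c\neq0$, and
$\Theta'_\alpha(\,\cdot\,,I'_\alpha\,\cdot\,)$ is independent of $\alpha$.
\end{corollary}

\begin{proof}
Here $Ric^a$ and $B$ are $Q$-hermitian, so $\mu$ is a moment map and
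$\Omega_\alpha(\,\cdot\,,I_\alpha\,\cdot\,)=-2B^s$. From
$d\hat\theta_\alpha=u(\Omega_\alpha+2\theta_0\wedge\theta_\alpha
-2\theta_\beta\wedge\theta_\gamma)$ and (\ref{Ihat}) we get
\[
d\hat\theta_\alpha(\,\cdot\,,\hat I_\alpha\,\cdot\,)
=-2u\Big(B^s+\sum_{i=0}^3\theta_i\otimes\theta_i\Big).\qedhere
\]
\end{proof}

\begin{remark}
The proof exhibits $M'$, together with its complex structures, as the twist of
$M_0$ with data $(X,F,a)$ in the sense of \cite{Sw}. Condition (\ref{T}) says that
$a$ has no zeros. For $\lambda=0$ the parameter $c$ enters only through the
coordinate $u$, so the manifolds in the corollary are all isomorphic.
\end{remark}

\section{Examples}\label{examples}

The following examples are not needed for the proof. They show that the condition
in Theorem \ref{main}(1) is not automatic, either for the Swann structure or for
$\lambda=0$. Let $\nabla^0$ be the flat connection on $\mathbb H^n\setminus\{0\}$,
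let $(I_1,I_2,I_3)$ be the constant frame, and let $E$ be the Euler vector field.
The flow $e^{tI_1}$ of $X=I_1E$ is a free circle action. It rotates the constant
frame as in (\ref{flow}), so $q=I_1$ for $\nabla^0$. We take $A>0$.

\begin{example}
Let $M=(\mathbb H^n\setminus\{0\})/(z\sim2z)$ be a Hopf manifold, with
$\nabla=\nabla^0$. The action is free, $Ric=0$ and $|q|=1$, so (\ref{R}) and
(\ref{T}) hold. At the constant frame, $\Delta_1=2\lambda\circ I_1$ and
$\Delta_2=\Delta_3=0$. Hence $\mu$ is a moment map only for $\lambda=0$. But $M$
has no parallel volume element. So for the Swann structure $\mu$ is not a moment
map, whatever $\nu$ is chosen.

For $\lambda=0$ the theorem applies, with $\xi=0$ and $D=\nabla^0$. The constant
frame is a horizontal section of $P$, which meets each orbit in two points. Thus
$M'=M/\{\pm1\}$, in agreement with \cite[Proposition 7.2]{CH}.
\end{example}

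\begin{example}
Let $M=\mathbb H^n\setminus\{0\}$ with $n\ge2$, and let $\eta_0$ be the pull-back
of a nonzero $1$-form on $\mathbb HP^{n-1}$. Put
\[
m=\frac{4n}{2n+1},\qquad \eta=|z|^m\eta_0,\qquad
\nabla=\nabla^0+S^\eta,\qquad b(Y,W)=(\nabla^0_Y\eta)(W).
\]
For constant $p\in\mathbb R\,\mathrm{id}\oplus Q\cong\mathbb H$ we have
$\eta(pE)=0$ and $L_{pE}\,\eta=m\,\mathrm{Re}(p)\,\eta$. So $\nabla$ is invariant,
we still have $q=I_1$, and
\[
b(W,pE)=-\eta(pW),\qquad b(pE,W)=m\,\mathrm{Re}(p)\,\eta(W)-\eta(pW).
\]
Taking the trace of the curvature of $\nabla$ gives
\[
Ric(Y,W)=-(4n+2)\,b(Y,W)+2\,b(W,Y)-8\,\Pi b^s(Y,W)+\cdots .
\]
The omitted terms are multiples of products $\eta(p'Y)\eta(p''W)$, and they vanish
if $Y$ or $W$ lies in $\mathbb HE$. Consequently
\begin{align*}
Ric(pE,W)&=-4n\,\eta(\bar pW)-8\,\Pi b^s(pE,W),\\
Ric^a(pE,W)&=-2(n+1)\,m\,\mathrm{Re}(p)\,\eta(W).
\end{align*}
The first formula is unchanged when $(p,W)$ is replaced by $(Ip,IW)$ with
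$I\in\mathcal Z$, and it gives $Ric(X,X)=0$. So (\ref{R}) and (\ref{T}) hold. The
second shows that, for $\lambda=0$ and at the constant frame, $\Delta_1$ is a
nonzero multiple of $\eta\circ I_1$, while $\Delta_2=\Delta_3=0$. Hence $\mu$ is
not a moment map for $\lambda=0$.
\end{example}

\end{document}
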